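\documentclass[11pt]{article}
\usepackage{theorem,latexsym,amssymb,amsmath}
\theoremheaderfont{\bf}
\theorembodyfont{\sl}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
{\theorembodyfont{\rm}\newtheorem{defi}[theo]{Definition}}
{\theorembodyfont{\rm}\newtheorem{exa}[theo]{Example}}
{\theorembodyfont{\rm}\newtheorem{rem}[theo]{Remark}}
\newenvironment{proof}[1][Proof]{\par\noindent{\sc #1:}}{\mbox{}\hfill$\Box$\par\medskip}
\numberwithin{equation}{section}
\newcommand{\F}{{\mathbb F}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cJ}{{\mathcal J}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\cov}{{\rm cov}}
\newcommand{\spn}[1]{\langle{#1}\rangle}

\title{Minimal Tail-Biting Trellises:\\ Construction, Bounds, and Complexity}
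\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract:}
The theory of Koetter/Vardy (2003) reduces the search for a smallest linear tail-biting trellis of a linear code to a choice among exponentially many sets of characteristic generators.
We determine the complexity of this search.
An optimal trellis, with respect to the maximum or the total number of states or edges, can be constructed in time polynomial in its own size.
In time polynomial in the code length~$n$ alone, the least possible maximum state dimension~$s$ can be attained up to an additive error $O(\log s)$.
This order is best possible, since an error below $\frac1{30}\log_2 n$ is NP-hard to achieve.
Deciding whether given generators define a minimal trellis is coNP-complete.
The approximation rests on a min-max formula for~$s$, which also shows that every $[n,k]$ code has a tail-biting trellis with state dimensions at most $k(n-k)/n+O(\log n)$.
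This is the tail-biting counterpart of the Wolf bound, and its main term cannot be improved.

\section{Introduction}\label{S-Intro}

A linear block code with a fixed coordinate order has a unique minimal conventional trellis.
It can be found by Gaussian elimination, and for an $[n,k]$ code its state dimensions are at most $\min\{k,n-k\}$ by the Wolf bound~\cite{Wo78}.
A tail-biting trellis can be much smaller: the largest state space may shrink to the square root of its conventional size~\cite{CFV99}.
In exchange, uniqueness is lost, and it is not clear how to find the best trellis or how small it will be.

The main structural result is due to Koetter/Vardy~\cite{KV03}.
They attach to the code a list of~$n$ characteristic generators and show that the profile of every minimal linear trellis is realized by~$k$ linearly independent members of this list.
The resulting KV-trellises were studied further by Gluesing-Luerssen/Weaver~\cite{GLW11a,GLW11b}, who proved that they are non-mergeable and closed under dualization, and by Conti/Boston~\cite{CB15} and Duursma~\cite{Du19}.
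All this leaves up to $\binom nk$ candidates.
Koetter/Vardy select efficiently among them when the product of the state space sizes is to be minimized.
For the most common measure, the size of the largest state space, they give a linear programming algorithm, for which we know of no polynomial time bound.
Direct constructions exist for special families, such as certain cyclic codes~\cite{SKSR01}.
Gluesing-Luerssen/Forney~\cite[Sec.~1]{GLF13} point out that neither an intrinsic characterization of minimal trellises nor a method for reducing a given trellis to a minimal one is known.

This paper settles the complexity of the selection problem.
Let $s(\cC)$ be the least possible maximum state dimension of a linear tail-biting trellis of the code~$\cC$.
In Section~\ref{S-Bound} we define a number $\sigma(\cC)$, given by a min-max formula and computable in polynomial time, and prove
\[
   \sigma(\cC)\leq s(\cC)\leq\sigma(\cC)+O\big(\log(\sigma(\cC)+2)\big)
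   \quad\text{and}\quad \sigma(\cC)\leq\frac{k(n-k)}{n}.
\]
A trellis attaining the upper bound is found in polynomial time.
In particular, every binary code of length~$n$, in every coordinate order, has a tail-biting trellis with at most $2^{n/4}n^{O(1)}$ states.
The corresponding worst case for conventional trellises is $2^{n/2}$.
To our knowledge, no general bound of this kind was known.

In Section~\ref{S-Exact} we construct optimal trellises exactly, in time polynomial in~$n$ and the size of the optimal trellis.
The method covers the maximum and the total number of states or edges.
It also replaces any given linear trellis by a minimal one that is nowhere larger, in time polynomial in the size of the given trellis.

Section~\ref{S-Hard} contains the matching negative results.
It is NP-hard to approximate $s(\cC)$ with an additive error below $\frac1{30}\log_2 n$, and the gap between $s(\cC)$ and $\sigma(\cC)$ can be this large.
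Under the Exponential Time Hypothesis, the running time of an exact algorithm cannot be lowered to $2^{o(s(\cC))}n^{O(1)}$.
Finally, minimality of a KV-trellis given by its generators is coNP-complete.
Unless ${\rm NP}={\rm coNP}$, there is thus no characterization of minimal trellises that can be certified in polynomial time from their generators.

Several ideas come from outside trellis theory.
Iterated rounding in a matroid polytope was developed by Kir\'aly/Lau/Singh~\cite{KLS12} and Bansal/Nagarajan~\cite{BN16}, and preserving sums over consecutive blocks is a standard device in discrepancy theory.
The exact algorithm prunes a dynamic program by linear algebra, as in~\cite{BCKN15,FLPS16}.
For direct sums of repetition codes, computing $s(\cC)$ is essentially the problem of embedding a hypergraph in a cycle with minimum congestion.
Ganley/Cohoon~\cite{GC97} proved that problem NP-complete, and Deng/Li~\cite{DL04} gave an approximation scheme for it.
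Bare NP-hardness is therefore close to a known result, and the new point is the logarithmic gap.
The nearest result of that type known to us is a gap of order $\log n/\log\log n$ for chain-constrained spanning trees, due to Olver/Zenklusen~\cite{OZ18}; like them, we obtain the gap from nested constraints.
Optimizing the coordinate order is a different problem, treated for conventional trellises in~\cite{Ka08,JKO17}.

\medskip

We end the introduction with the basic notions, for which we follow~\cite{GLW11b}.
Let~$\F$ be a fixed finite field with~$q$ elements, and let $\cI=\{0,\ldots,n-1\}$ be the time axis, with arithmetic modulo~$n$.
A {\sl linear trellis\/}~$T$ consists of finite-dimensional state spaces~$V_j$ and transition spaces $E_j\subseteq V_j\times\F\times V_{j+1}$, $j\in\cI$, all over~$\F$.
A {\sl cycle\/} is a sequence of edges $(v_j,c_j,v_{j+1})\in E_j$, $j\in\cI$, and~$T$ {\sl represents\/} the code formed by the label sequences $(c_0,\ldots,c_{n-1})$ of its cycles.
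It is {\sl reduced\/} if all states and edges lie on cycles.
We write $s_j(T)=\dim V_j$ and $e_j(T)=\dim E_j$, so that $s(\cC)$ is the minimum of $\max_j s_j(T)$ over the linear trellises of~$\cC$.
The trellis~$T$ is {\sl minimal\/} if no linear trellis~$T'$ of the same code has $s_j(T')\leq s_j(T)$ for all~$j$ with at least one strict inequality.
All trellises below are linear.

Throughout, $\cC\subseteq\F^n$ is a $k$-dimensional code, given by a generator matrix, such that both~$\cC$ and~$\cC^\perp$ have support~$\cI$.
For the study of $s(\cC)$ this is no restriction.
Indeed, deleting a coordinate at which $\cC$ or $\cC^\perp$ vanishes leaves $s(\cC)$ unchanged and does not increase $k(n-k)/n$.
Logarithms are to base~$2$, and all algorithms are deterministic.

\section{KV-Trellises and Matroid Bases}\label{S-KV}

In this section we restate the theory of Koetter/Vardy as an optimization problem over the bases of one matroid.
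The results are essentially contained in \cite[Sec.~V]{KV03} and~\cite{GLW11a}.
We include short proofs because we need them for an arbitrary fixed characteristic matrix.

For $a,b\in\cI$ let $[a,b]=\{a,a+1,\ldots,b\}$, read cyclically, and $(a,b]=[a,b]\setminus\{a\}$.
The interval $(a,b]$ is a {\sl span\/} of $g\in\F^n$ if $g_a\neq0\neq g_b$ and~$g$ vanishes outside $[a,b]$.

\begin{defi}[\mbox{\cite[Def.~2.4]{GLW11b}}]\label{D-Char}
A {\sl characteristic matrix\/} of~$\cC$ is a matrix~$X$ with rows $x_l$, $l\in\cI$, together with a span $(l,b_l]$ of each~$x_l$, such that the rows generate~$\cC$, the end points~$b_l$ are distinct, and every $j\in\cI$ lies in exactly $n-k$ of the spans.
\end{defi}

We have indexed the rows by the starting points of their spans.
A characteristic matrix exists and can be computed in polynomial time~\cite[Sec.~V]{KV03}.
Since~$\cC$ has no word of weight one, $b_l\neq l$ for all~$l$.

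Fix such a matrix~$X$, and call $K\subseteq\cI$ a {\sl base\/} if the rows $x_l$, $l\in K$, form a basis of~$\cC$.
The {\sl KV-trellis\/}~$T_K$ is the product of the elementary trellises of these rows with their spans.
It represents~$\cC$, and we abbreviate its dimensions by $s_j(K)$ and $e_j(K)$.
Put
\[
    B_j=\{l\in\cI\mid j\notin(l,b_l]\}.
\]
By \cite[Prop.~2.3]{GLW11b},
\begin{equation}\label{e-profile}
   s_j(K)=|K\setminus B_j|,\qquad
   e_j(K)=|\{l\in K\mid j\in[l,b_l]\}|=s_j(K)+|K\cap\{j\}|.
\end{equation}

\begin{lemma}\label{L-Bj}
\begin{itemize}
\item[(a)] Each $B_j$ is a base.
\item[(b)] A codeword~$g$ that vanishes outside $[a,b]$ is a linear combination of rows~$x_l$ with $(l,b_l]\subseteq(a,b]$ and $[l,b_l]\subseteq[a,b]$.
\end{itemize}
\end{lemma}
\begin{proof}
Order the time axis as $j<j+1<\ldots<j-1$.
For $l\in B_j$, the first and last nonzero positions of~$x_l$ in this order are $l$ and~$b_l$.
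The first positions are distinct and $|B_j|=k$, which gives~(a).
For~(b), take $j=a$ and expand~$g$ in the base~$B_a$.
As the last positions are distinct too, $g$ is nonzero at the latest end point that occurs in the expansion.
So no such end point comes after~$b$.
\end{proof}

We use the Factorization Theorem of~\cite{KV02}; see~\cite{CB15} for another proof.
It states that every reduced linear trellis is isomorphic to a product of elementary trellises.
Each factor is given by a vector~$g$ and a set $S\subseteq\cI$, where either $S=\cI$, or $S=(a,b]$ and~$g$ vanishes outside $[a,b]$.
Its state space is~$\F$ at the times in~$S$ and zero at the other times, and its $j$-th transition space is generated by $(\one_S(j),g_j,\one_S(j+1))$.
The product represents the code generated by the vectors~$g$.

\begin{prop}\label{P-Dom}
For every linear trellis~$T$ of~$\cC$ there is a base~$K$ such that $s_j(K)\leq s_j(T)$ and $e_j(K)\leq e_j(T)$ for all $j\in\cI$.
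\end{prop}
\begin{proof}
Removing the states and edges that lie on no cycle, we may assume that~$T$ is reduced.
Choose~$k$ factors whose vectors $g^1,\ldots,g^k$ are linearly independent.
Let $(\alpha_i,\beta_i]$ be the set~$S$ of the $i$-th of these factors, or any span of~$g^i$ if $S=\cI$.
Then $\alpha_i\neq\beta_i$, because~$g^i$ has weight at least two.
Different factors use different state coordinates, and so
\[
   s_j(T)\geq|\{i\mid j\in(\alpha_i,\beta_i]\}|,\qquad e_j(T)\geq|\{i\mid j\in[\alpha_i,\beta_i]\}|.
\]
Expand each~$g^i$ as in Lemma~\ref{L-Bj}(b).
By multilinearity of the determinant, we can pick one row from each expansion so that the~$k$ rows are independent.
They form the desired base.
\end{proof}

Hence $s(\cC)=\min_K\max_j|K\setminus B_j|$, where~$K$ runs through the bases.
The trellis $T_{B_0}$ is the minimal conventional trellis.
We denote its state dimensions by $c_j=|B_0\setminus B_j|$ and put $c=\max_j c_j$.
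For every base~$K$ we have $c_j\leq|B_0\setminus K|+|K\setminus B_j|=s_0(K)+s_j(K)$.
This gives the square-root bound of~\cite{CFV99},
\begin{equation}\label{e-sqrt}
   c\leq 2s(\cC).
\end{equation}

\begin{exa}
For the binary code of \cite[Ex.~2.10(b)]{GLW11b} we may take $x_0=(1111)$, $x_1=x_2=(0110)$, $x_3=(1001)$, with spans $(0,3],(1,2],(2,1],(3,0]$.
The bases are all pairs except $\{1,2\}$, and $B_0=\{0,1\}$, $B_1=B_3=\{1,3\}$, $B_2=\{2,3\}$.
The conventional trellis has state dimensions $(0,1,2,1)$, while the base $\{1,3\}$ gives $(1,0,1,0)$.
Thus $s(\cC)=1$.
\end{exa}

\section{A Min-Max Formula and the Tail-Biting Wolf Bound}\label{S-Bound}

We now allow fractional selections of characteristic generators and show that they can be rounded with a small error at all times simultaneously.
Let $\cP\subseteq\R^{\cI}$ be the convex hull of the indicator vectors~$\one_K$ of the bases.
For $y\in\cP$ put $s_j(y)=\sum_{l\notin B_j}y_l$, and define
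\[
   \sigma(\cC)=\min_{y\in\cP}\max_{j\in\cI}s_j(y),\qquad \Delta(t)=8\log(t+1)+44.
\]
In passing from time~$j$ to time $j+1$, exactly one span begins and exactly one ends.
Therefore
\begin{equation}\label{e-prefix}
   s_j(y)=s_0(y)+\sum_{l<j}y_l-\sum_{l:\,b_l<j}y_l .
\end{equation}
The two sums run over initial segments of two linear orders on the rows, which we call the {\sl start order\/} and the {\sl end order}.

\begin{theo}\label{T-Round}
Let $y\in\cP$ and $\mu=\min_j s_j(y)$.
There is a base~$K$ such that
\[
   |s_j(K)-s_j(y)|\leq\Delta(\mu)\ \text{ for all } j\in\cI.
\]
If~$y$ is rational, $K$ can be found in polynomial time.
\end{theo}

We need three standard facts about the base polytope of a matroid; see \cite[Ch.~40]{Sch03} and~\cite{GLS88}.
It is described by linear constraints with coefficients $0,1$ and integral right-hand sides.
Each of its edges is parallel to a difference of two unit vectors.
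Linear programs over its intersection with an explicitly given polyhedron can be solved in polynomial time, with a vertex as the solution.

\begin{lemma}\label{L-Vertex}
A vertex of the intersection of a face of~$\cP$ with~$m$ hyperplanes has at most~$2m$ non-integral coordinates.
\end{lemma}
\begin{proof}
The vertex lies in the relative interior of some face~$F$ of~$\cP$, and necessarily $\dim F\leq m$.
The directions within~$F$ are generated by $\dim F$ edge directions.
So at most~$2m$ coordinates vary on~$F$, and the others are constantly $0$ or~$1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T-Round}]
After a cyclic shift we may assume $s_0(y)=\mu$.

{\sl Step 1: reduction to $O(\mu+1)$ non-integral coordinates.}
Put $z_l=1-y_l$ for $l\in B_0$ and $z_l=y_l$ for $l\notin B_0$.
These numbers lie in $[0,1]$ and add up to~$\mu$ on each of the two classes $B_0$ and $\cI\setminus B_0$.
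For each class and each of the two orders, cut the class into consecutive blocks, closing a block as soon as its $z$-sum reaches~$1$.
This gives at most $4(\mu+1)$ blocks altogether, each with $z$-sum less than~$2$.
Replace~$y$ by a vertex of the set of points of~$\cP$ that have the same sum as~$y$ on every block.
By Lemma~\ref{L-Vertex}, at most $8(\mu+1)$ coordinates remain non-integral.

The value~$s_0$ is unchanged.
An initial segment of either order meets each class in some whole blocks and a part of one more block.
The $z$-sum of this part lies in $[0,2)$ both before and after the replacement.
Hence each of the two sums in~\eqref{e-prefix} changes by at most~$4$, and~$s_j$ changes by at most~$8$.

{\sl Step 2: halving.}
Suppose that the current point has $f>4$ non-integral coordinates, and let~$F$ be the face of~$\cP$ on which its integral coordinates keep their values.
In each of the two orders, cut the non-integral coordinates into consecutive blocks of size~$8$, the last block possibly being smaller.
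Pass to a vertex of the set of points of~$F$ with the same block sums and the same value of~$s_0$.
The sum of all~$f$ coordinates is constant on~$F$, so one equation for each order is redundant.
This leaves at most $2(\lceil f/8\rceil-1)+1<f/4+1$ equations.
By Lemma~\ref{L-Vertex}, the new number~$f'$ of non-integral coordinates satisfies
\[
    f'-4<(f-4)/2 .
\]
If an initial segment splits a block, one of the two parts has at most~$4$ elements.
As the block sum is preserved, each sum in~\eqref{e-prefix} changes by at most~$4$, and~$s_j$ changes by at most~$8$.
After at most $\lceil\log(\mu+1)\rceil+3$ repetitions we have $f\leq4$.

{\sl Step 3.}
Let~$\one_K$ be any vertex of~$\cP$ that agrees with the current point in its integral coordinates.
This changes~$s_j$ by at most~$4$.
The total change is at most $8+8(\log(\mu+1)+4)+4=\Delta(\mu)$.

Each new point solves a nonsingular system with coefficients $0,1$, whose right-hand sides are integers or sums of coordinates of the previous point.
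The common denominator therefore grows by a factor of at most~$n!$ in each step, and the procedure runs in polynomial time.
\end{proof}

The number $\sigma(\cC)$ can be expressed without reference to~$X$.
For a probability distribution~$w$ on~$\cI$ and $t\geq0$, let $\cC(w,t)$ be the subcode generated by all codewords that have a span of $w$-measure at most~$t$.

\begin{theo}\label{T-MinMax}
We have
\begin{equation}\label{e-minmax}
   \sigma(\cC)=\max_w\int_0^1\big(k-\dim\cC(w,t)\big)\,dt
\end{equation}
and $\sigma(\cC)\leq s(\cC)\leq\sigma(\cC)+\Delta(\sigma(\cC))$.
The number $\sigma(\cC)$ and a base whose KV-trellis satisfies the upper bound can be computed in polynomial time.
\end{theo}
\begin{proof}
By linear programming duality,
\[
  \sigma(\cC)=\max_w\min_K\sum_j w_js_j(K)=\max_w\min_K\sum_{l\in K}w\big((l,b_l]\big).
\]
By Lemma~\ref{L-Bj}(b), $\cC(w,t)$ is generated by the rows whose spans have measure at most~$t$.
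The inner minimum is attained by the greedy base, which thus has exactly $k-\dim\cC(w,t)$ spans of measure greater than~$t$.
Integration over~$t$ gives~\eqref{e-minmax}.
The lower bound on $s(\cC)$ follows from Proposition~\ref{P-Dom}.
For the upper bound, apply Theorem~\ref{T-Round} to an optimal point of the linear program that defines $\sigma(\cC)$.
\end{proof}

The inequality $\sigma(\cC)\leq s(\cC)$ is a weighted form of the total span bound of~\cite{CFV99}; related lower bounds appear in~\cite{SRB04}.
Theorem~\ref{T-MinMax} says that the best bound of this form is correct up to a logarithmic term, for every code.
We now obtain a universal upper bound.

\begin{theo}\label{T-Wolf}
Every $[n,k]$ code satisfies $\sigma(\cC)\leq k(n-k)/n$, and hence
\[
   s(\cC)\leq\frac{k(n-k)}{n}+8\log\Big(\frac{k(n-k)}{n}+1\Big)+44 .
\]
For MDS codes and for cyclic codes, $s(\cC)\geq k(n-k)/n$.
\end{theo}
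\begin{proof}
Let~$y$ be the point of~$\cP$ of least Euclidean norm (the lexicographically optimal base of~\cite{Fu80}).
Then $\spn{y,\one_K-y}\geq0$ for every base~$K$.
We apply this to~$B_j$, which is a base by Lemma~\ref{L-Bj}(a).
Since the coordinates of~$y$ add up to~$k$, the Cauchy--Schwarz inequality gives
\[
   s_j(y)=k-\spn{y,\one_{B_j}}\leq k-\|y\|^2\leq k-k^2/n .
\]
The upper bound now follows from Theorem~\ref{T-MinMax}.

By Definition~\ref{D-Char}, the average size of a characteristic span is $n-k$.
In an MDS code no span is smaller.
In a cyclic code all characteristic spans have the same size, because their list is determined by the code \cite[Thm.~2.5]{GLW11b} and hence is shift invariant.
In both cases $\sum_js_j(K)=k(n-k)$ for every base~$K$.
\end{proof}

\begin{rem}
For even~$n$, the code $\{(u,u)\mid u\in\F^{n/2}\}$ is cyclic.
So over every field the largest value of $s(\cC)$ among the codes of length~$n$ is $n/4+O(\log n)$.
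The same code has conventional state dimension $c=n/2$.
\end{rem}

\section{Constructing Minimal Trellises}\label{S-Exact}

We turn to exact minimization.
By~\eqref{e-profile}, an optimal base differs from~$B_0$ in at most $s(\cC)$ rows, so exhaustive search takes time $n^{O(s(\cC))}$.
This is not polynomial in the number $q^{s(\cC)}$ of states.
The following theorem removes the dependence of the exponent on~$n$.

\begin{theo}\label{T-Exact}
For $j\in\cI$ let $\varphi_j:\{0,\ldots,k\}^2\to{\mathbb N}_0\cup\{\infty\}$ be nondecreasing in both arguments and given by a table.
A base~$K$ such that~$T_K$ minimizes
\[
    \sum_{j\in\cI}\varphi_j\big(s_j(T),e_j(T)\big)
\]
among all linear trellises~$T$ of~$\cC$ can be computed in time $2^{8c}$ times a polynomial in the input size.
\end{theo}

By Proposition~\ref{P-Dom} it suffices to minimize over the bases of one characteristic matrix, which we are free to choose.
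We will sweep the time axis and decide about each row when the first of the two end points of its span is reached.
Two things have to be remembered: the decisions on those rows whose second end point is still ahead, and enough linear algebra to recognize a base.
For a suitable~$X$ both are controlled by~$c$.

In this section we compare indices in the order $0<1<\ldots<n-1$.
Then $l<b_l$ for $l\in B_0$ and $b_l<l$ for $l\notin B_0$.
For $j=0,\ldots,n$ define
\[
   L_j=\{l\mid\min(l,b_l)<j\},\quad R_j=\cI\setminus L_j,\quad
   W_j=\{l\in L_j\mid j\leq\max(l,b_l)\}.
\]
Thus $L_0=\emptyset$, $L_n=\cI$, and $|L_{j+1}\setminus L_j|\leq2$.
From the definition of~$B_j$ we get $W_j\cap B_0=B_0\setminus B_j$ and $W_j\setminus B_0=B_j\setminus B_0$, where $B_n=B_0$.
Both sets have~$c_j$ elements, with $c_n=0$.
For $J\subseteq\cI$, let $\spn{J}$ denote the subcode generated by the rows~$x_l$, $l\in J$.

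\begin{lemma}\label{L-Sep}
One can compute in polynomial time a characteristic matrix such that $\dim(\spn{L_j}\cap\spn{R_j})\leq2c_j$ for all~$j$.
\end{lemma}
\begin{proof}
We reduce~$X$ in the spirit of~\cite{Du19}.
For $l\notin B_0$ write $x_l=\sum_{m\in B_0}A_{lm}x_m$, and delete the terms with $b_m<b_l$ or $m>l$.
The deleted terms vanish outside $[l,b_l]$ and also at $l$ and~$b_l$, so the new row has the same span.
We obtain a characteristic matrix for which
\begin{equation}\label{e-band}
   A_{lm}\neq0\ \Longrightarrow\ m<l\ \text{ and }\ b_m>b_l .
\end{equation}
Put $U=\spn{B_0\cap L_j}$ and $U'=\spn{B_0\cap R_j}$, so that $\cC=U\oplus U'$.
Let $l\notin B_0$.
If $l\in L_j\setminus W_j$, then $l<j$, and~\eqref{e-band} gives $x_l\in U$.
Hence $\spn{L_j}\subseteq U+\spn{W_j\setminus B_0}$.
If $l\in R_j$, then $b_l\geq j$, and every~$m$ with $A_{lm}\neq0$ has $b_m>j$ and thus lies in $R_j\cup W_j$.
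Hence $\spn{R_j}\subseteq U'+\spn{W_j\cap B_0}$.
So $\dim\spn{L_j}+\dim\spn{R_j}\leq k+2c_j$, while the sum of the two spaces is~$\cC$.
\end{proof}

From now on~$X$ is chosen as in Lemma~\ref{L-Sep}.

\begin{lemma}\label{L-Minors}
For each~$j$ there is a map~$\pi_j$ from the subsets of~$L_j$ to a vector space over~$\F$ of dimension at most $2^{2c}$, computable in time $2^{2c}n^{O(1)}$, with the following property.
For every $J'\subseteq R_j$ there is a linear form~$\psi$ such that for all $J\subseteq L_j$
\[
    J\cup J'\text{ is a base}\ \Longleftrightarrow\ \psi(\pi_j(J))\neq0 .
\]
\end{lemma}
\begin{proof}
Choose a basis~$Z$ of $\spn{L_j}\cap\spn{R_j}$.
Extend it by~$Z_-$ to a basis of $\spn{L_j}$ and by~$Z_+$ to a basis of $\spn{R_j}$, and write all rows in the basis $Z_-\cup Z\cup Z_+$ of~$\cC$.
For $S\subseteq Z$ let $\pi_j(J)_S$ be the minor with rows~$J$ and columns $Z_-\cup S$, and let $\pi'_j(J')_S$ be the minor with rows~$J'$ and columns $(Z\setminus S)\cup Z_+$.
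Here a non-square minor is~$0$ and the empty minor is~$1$.
The rows in~$J$ vanish on~$Z_+$ and those in~$J'$ vanish on~$Z_-$.
So if $|J|+|J'|=k$, Laplace expansion shows that the determinant of the rows $J$, followed by the rows~$J'$, equals
\[
    \sum_{S\subseteq Z}\varepsilon_S\,\pi_j(J)_S\,\pi'_j(J')_S ,
\]
with signs~$\varepsilon_S$ that depend only on~$S$.
If $|J|+|J'|\neq k$, every term of this sum is zero.
The sum defines~$\psi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T-Exact}]
We treat each value $r\in\{0,\ldots,k\}$ of $|K\setminus B_0|$ separately and return the best result.
If no value of~$r$ leads to a finite cost, any base will do.
So fix an~$r$ for which a base of finite cost exists.
For bases with $|K\setminus B_0|=r$, Equation~\eqref{e-profile} reads
\begin{equation}\label{e-local}
\begin{split}
   s_i(K)&=r+|K\cap W_i\cap B_0|-|(K\cap W_i)\setminus B_0|,\\
   e_i(K)&=s_i(K)+|K\cap\{i\}| .
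\end{split}
\end{equation}
For $i<j$ we have $W_i\cup\{i\}\subseteq L_j$.
We may therefore define the {\sl cost\/} of a set $J\subseteq L_j$ as $\sum_{i<j}\varphi_i(s_i,e_i)$, where $s_i,e_i$ are computed from~\eqref{e-local} with~$J$ in place of~$K$, and arguments out of range give the value~$\infty$.
For $i\geq j$ we have $(W_i\cup\{i\})\cap L_j\subseteq W_j$.
So the remaining terms of the cost of a base~$K$ depend only on $K\cap W_j$ and $K\cap R_j$.
Call $(J\cap W_j,\,|J\setminus B_0|)$ the {\sl type\/} of~$J$.
There are at most $(n+1)2^{2c}$ types.

We construct families~$\cJ_j$ of subsets of~$L_j$ such that some member of~$\cJ_j$ can be extended, by a subset of~$R_j$, to a cheapest base with $|K\setminus B_0|=r$.
Start with $\cJ_0=\{\emptyset\}$.
Given $\cJ_{j-1}$, form all unions of one of its members with a subset of $L_j\setminus L_{j-1}$.
Within each type, go through these candidates in order of increasing cost.
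Keep a candidate~$J$ if and only if $\pi_j(J)$ is not a linear combination of the vectors of the candidates of that type kept before.
The kept candidates form~$\cJ_j$.

To see that the required property persists, let~$J$ be a discarded candidate and $J'\subseteq R_j$ be such that $J\cup J'$ is a cheapest base.
The form~$\psi$ that Lemma~\ref{L-Minors} attaches to~$J'$ is nonzero on $\pi_j(J)$.
Hence it is nonzero on $\pi_j(\tilde J)$ for some kept~$\tilde J$ of the same type and of no greater cost.
Then $\tilde J\cup J'$ is a base with~$r$ elements outside~$B_0$, and it costs no more than $J\cup J'$.
Consequently~$\cJ_n$ contains a cheapest base.

At most $2^{2c}$ sets of each type are kept, so each step has at most $4(n+1)2^{4c}$ candidates.
Each of them is processed by Gaussian elimination in time $2^{4c}n^{O(1)}$.
\end{proof}

\begin{cor}\label{C-Exact}
\begin{itemize}
\item[(a)] For each of the measures $\max_j|V_j|$, $\max_j|E_j|$, $\sum_j|V_j|$, and $\sum_j|E_j|$, an optimal linear trellis of~$\cC$ can be constructed in time polynomial in~$n$ and its number of states.
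\item[(b)] Given a linear trellis~$T$ of~$\cC$, one can decide whether it is minimal, and find a minimal trellis~$T'$ with $s_j(T')\leq s_j(T)$ for all~$j$, in time polynomial in~$n$ and the number of states of~$T$.
\item[(c)] For $0<\epsilon\leq1$, a base~$K$ with $\max_js_j(K)\leq(1+\epsilon)s(\cC)$ can be found in time $2^{O(\epsilon^{-1}\log(2/\epsilon))}n^{O(1)}$.
\end{itemize}
\end{cor}
\begin{proof}
If some linear trellis of~$\cC$ has at most~$S$ states at each time, then $2^{8c}\leq S^{16}$ by~\eqref{e-sqrt}.
For the sums in~(a), take $\varphi_j(s,e)=q^s$ or~$q^e$.
For the maxima, try all thresholds, using functions with values $0$ and~$\infty$.
For~(b), take $\varphi_j(s,e)=s$ if $s\leq s_j(T)$ and $\infty$ otherwise.
The optimal trellis is minimal, and~$T$ is minimal if and only if it has the same cost.
For~(c), choose $t_0=O(\epsilon^{-1}\log(2/\epsilon))$ such that $\Delta(t)\leq\epsilon t$ for all $t\geq t_0$.
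If $c<2t_0$, use Theorem~\ref{T-Exact}.
Otherwise $s(\cC)\geq t_0$ by~\eqref{e-sqrt}, and Theorem~\ref{T-MinMax} applies.
\end{proof}

\section{The Complexity of Minimality}\label{S-Hard}

In this section we show that the error in Theorem~\ref{T-MinMax} and the exponent in Theorem~\ref{T-Exact} have the right order of magnitude.
The following statements hold over every fixed finite field.

\begin{theo}\label{T-Hard}
\begin{itemize}
\item[(a)] Given a code~$\cC$ of length~$n$ and an integer~$t$, it is NP-hard to distinguish between $s(\cC)\leq t$ and $s(\cC)\geq t+\frac1{30}\log n$.
\item[(b)] There are codes of arbitrarily large length~$n$ with $s(\cC)\geq\sigma(\cC)+\frac1{30}\log n$.
\item[(c)] Under the Exponential Time Hypothesis, $s(\cC)$ cannot be computed in time $2^{o(s(\cC))}n^{O(1)}$.
\end{itemize}
\end{theo}

\begin{theo}\label{T-coNP}
It is coNP-complete to decide whether a KV-trellis, given by its generators and their spans, is minimal.
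\end{theo}

Both proofs use direct sums of repetition codes with interleaved coordinates.
A KV-trellis of a repetition code saves one state dimension on exactly one gap between consecutive coordinates.
Minimizing the state dimensions thus amounts to covering the time axis with gaps.
We first translate a general covering problem into this form, and then encode satisfiability in the covering problem.

\begin{defi}
A {\sl covering system\/} consists of finitely many {\sl points\/} arranged on a circle and~$k$ {\sl units}.
Each unit has one or more {\sl options}.
An option is a nonempty proper arc of consecutive points, and two options of the same unit neither overlap nor are adjacent.
In a {\sl choice\/} each unit picks one of its options, and in a {\sl partial choice\/} it may also pick nothing.
The {\sl coverage\/} $\cov(p)$ is the number of units whose pick contains the point~$p$.
Some options may be {\sl marked}, at most one for each unit, and $\rho(p)$ denotes the number of marked options containing~$p$.
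\end{defi}

With such a system we associate a code.
Split every point into $k+1$ consecutive {\sl cells}.
For a unit~$u$, partition the circle of cells into the options of~$u$ and the remaining single cells.
There are at least two parts.
Introduce a coordinate $(\beta,u)$ for every boundary~$\beta$ between two consecutive parts.
The coordinates of all units are arranged cyclically according to their boundaries.
Among those with the same boundary, we list first the coordinates $(\beta,u)$ at which an unmarked option of~$u$ begins or a marked option of~$u$ ends, and then all others.
Let~$g^u$ be the vector that is~$1$ at the coordinates of~$u$ and~$0$ elsewhere, and let~$\cC$ be generated by these~$k$ vectors.
If the system has~$P$ points, then~$\cC$ has length $n\leq k(k+1)P$, and it satisfies our assumptions on the supports.

If $a,a'$ are consecutive coordinates of~$u$, we call $(a,a']$ a {\sl gap\/} of~$u$.
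The gaps of~$u$ partition~$\cI$ and correspond to the parts of its partition.
For each gap $(a,a']$ take the row~$g^u$ with span $(a',a]$.
Every time lies in all but one of the spans of each unit, so these rows form a characteristic matrix.
A base~$K$ consists of one gap for each unit, and
\[
    s_j(K)=k-h_j(K),
\]
where $h_j(K)$ is the number of gaps in~$K$ that contain~$j$.
Let~$\rho_j$ be the number of gaps that contain~$j$ and correspond to marked options.
The {\sl time of a cell\/} is the index of the first coordinate after it.
It lies in a gap if and only if the cell lies in the corresponding part.
Every choice defines a base, and every base defines a partial choice, in which the units whose gap is not an option pick nothing.

\begin{lemma}\label{L-Code}
\begin{itemize}
\item[(a)] Let~$K$ be a base and $\cov$ be the coverage of its partial choice.
For every point~$p$ there is a time~$j$ with $h_j(K)=\cov(p)$ and $\rho_j=\rho(p)$.
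\item[(b)] Let $y\in\cP$ be a convex combination of bases defined by choices, and let $\cov$ be the same combination of their coverages.
Then
\[
   \min_j\big(k-s_j(y)-\rho_j\big)=\min_p\big(\cov(p)-\rho(p)\big).
\]
\end{itemize}
\end{lemma}
\begin{proof}
(a) Each gap in~$K$ that is not an option corresponds to a single cell.
There are at most~$k$ such gaps, so one of the $k+1$ cells of~$p$ is avoided by all of them.
Take the time of that cell.

(b) At the time of a cell of~$p$, the two expressions in parentheses agree.
Every other time lies between two coordinates with the same boundary~$\beta$.
Let~$K$ be defined by a choice.
When~$j$ passes the coordinate $(\beta,u)$, only the contribution of~$u$ to $h_j(K)-\rho_j$ can change.
It can rise only if an unmarked option of~$u$ begins or a marked one ends at~$\beta$.
It can fall only if an unmarked option of~$u$ ends or a marked one begins there.
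Since~$\beta$ is an end of at most one option of~$u$, these two cases exclude each other.
By our ordering, $h_j(K)-\rho_j$ is thus nondecreasing along the first group of coordinates at~$\beta$ and nonincreasing along the second.
The same holds for convex combinations.
So the value at any time within the boundary is at least the smaller of the values at the two neighboring cells.
\end{proof}

The next proposition produces the logarithmic gap.
A truth value will be represented by the picks of $2^D-1$ units arranged in a binary tree.
Whatever these units do, one leaf stays uncovered.
The demands are set so that this leaf must be close to one of the two extreme leaves, and it then determines a truth value even if an error proportional to~$D$ is tolerated.

\begin{prop}\label{P-Gap}
Let~$\Phi$ be a formula in conjunctive normal form with~$M$ clauses of three literals each, and let $D\geq1$.
In time polynomial in $M$ and~$2^D$ one can construct a covering system with $O(M2^D)$ points, $O(MD2^D)$ units, and no marked options, such that the following hold.
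\begin{itemize}
\item[(i)] If $\Phi$ is satisfiable, some choice has coverage at least~$D$ at every point.
\item[(ii)] If $\Phi$ is not satisfiable, every choice has coverage at most $D-D/9$ at some point.
\item[(iii)] In either case, some convex combination of choices has coverage at least~$D$ at every point.
\end{itemize}
\end{prop}
\begin{proof}
We will assign to each point~$p$ a demand $d(p)\in\{0,\ldots,D\}$ and add $D-d(p)$ units whose only option is~$\{p\}$.
These added units are ignored from now on, and the coverage by the other units is compared with~$d(p)$.

Let~$o$ run through the~$3M$ occurrences of literals, and let $\tau(o)\in\{0,1\}$ be the value of the variable that makes~$o$ true.
For $\lambda\in\{0,1\}^D$ put
\[
   m(o,\lambda)=|\{i\mid\lambda_i=\tau(o)\}|,\qquad r(o,\lambda)=\max\{2m(o,\lambda)-D,\,0\}.
\]
Introduce a point $p(o,\lambda)$ with demand $m(o,\lambda)$ and a point $p'(o,\lambda)$ with demand $r(o,\lambda)$.
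Arrange these points on a line as follows.
For each variable~$v$, the points $p(o,\lambda)$ with~$o$ an occurrence of~$v$ are consecutive and sorted lexicographically by~$\lambda$.
For each~$o$, the points $p'(o,\lambda)$ are consecutive.
After every point insert a further point with demand~$0$, and close the line to a circle.
For a word~$\nu$ of length at most~$D$, let $I(v,\nu)$ be the smallest interval of the line that contains all $p(o,\lambda)$ such that~$o$ is an occurrence of~$v$ and~$\lambda$ begins with~$\nu$.
Let $J(o)$ be the smallest interval containing all $p'(o,\lambda)$.
There are three kinds of units.
\begin{itemize}
\item For each variable~$v$ occurring in~$\Phi$ and each binary word~$\nu$ of length less than~$D$, there is a {\sl tree unit\/} with the options $I(v,\nu0)$ and $I(v,\nu1)$.
\item For each pair $(o,\lambda)$ there are $r(o,\lambda)$ {\sl relay units\/} with the options $\{p(o,\lambda)\}$ and $\{p'(o,\lambda)\}$.
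\item For each clause there are $2D$ {\sl clause units}, whose options are the three intervals $J(o)$ of its occurrences.
\end{itemize}
The inserted points keep the options of each unit apart, and the numbers of points and units are as claimed.

(i) Fix an assignment.
If~$v$ has the value~$\alpha$, let every tree unit of~$v$ pick $I(v,\nu\alpha)$.
The tree units then cover $p(o,\lambda)$ exactly $m(o,\lambda)$ times if~$o$ is true, and $D-m(o,\lambda)$ times if~$o$ is false.
Let the relay units of a true occurrence pick~$p'$ and those of a false occurrence pick~$p$.
Since $D-m+r\geq m$, all demands are met, except possibly at the points $p'(o,\lambda)$ with~$o$ false.
If the assignment satisfies~$\Phi$, each clause has at most two false occurrences.
We let~$D$ of its clause units pick $J(o)$ for each of them, which suffices because $r(o,\lambda)\leq D$.

(iii) Average the picks of the tree and relay units for the all-zero and the all-one assignment, and let each clause unit use its three options with equal weights.
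The demands at the points $p(o,\lambda)$ are met.
Each occurrence is true under exactly one of the two assignments, so $p'(o,\lambda)$ has coverage $r(o,\lambda)/2+2D/3\geq r(o,\lambda)$.

(ii) Suppose that some choice has coverage at least $d(p)-E$ at every point, where $0\leq E<D/9$.
We derive a satisfying assignment.
For a variable~$v$, start with the empty word and descend: if the tree unit at~$\nu$ picks $I(v,\nu\alpha)$, append $1-\alpha$ to~$\nu$.
This ends in a word $\lambda^v\in\{0,1\}^D$ such that no tree unit covers any point $p(o,\lambda^v)$ with~$o$ an occurrence of~$v$.
Give~$v$ a value~$\alpha$ such that at least $D/2$ entries of~$\lambda^v$ equal $1-\alpha$.

Let~$o$ be an occurrence of~$v$ that is false under this assignment.
Then $m:=m(o,\lambda^v)\geq D/2$, and so $r:=r(o,\lambda^v)=2m-D$.
Let~$a$ be the number of relay units that pick $p(o,\lambda^v)$, and let~$h$ be the number of clause units that pick $J(o)$.
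The demands at $p(o,\lambda^v)$ and $p'(o,\lambda^v)$ give
\[
    a\geq m-E\quad\text{ and }\quad (r-a)+h\geq r-E .
\]
The first inequality and $a\leq 2m-D$ imply $m\geq D-E$.
Therefore
\[
   h\geq a-E\geq m-2E\geq D-3E>2D/3 .
\]
A clause has only $2D$ units, so it cannot have three false occurrences.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T-Hard}]
Let~$\cC$ be the code of the system in Proposition~\ref{P-Gap}.
It has $k=O(MD2^D)$ and $n=O(M^3D^28^D)$.
By Lemma~\ref{L-Code}(b), we always have $\sigma(\cC)\leq k-D$, and $s(\cC)\leq k-D$ if~$\Phi$ is satisfiable.
Completing a partial choice does not lower its coverage.
So if~$\Phi$ is not satisfiable, Lemma~\ref{L-Code}(a) and Proposition~\ref{P-Dom} give $s(\cC)\geq k-D+D/9$.

For~(a), take $D=10\lceil\log M\rceil$ and $t=k-D$.
The reduction is polynomial, and $n=O(D^22^{3.3D})$.
For large~$M$, which we can ensure by repeating clauses, this gives $n\leq2^{10D/3}$, that is, $D/9\geq\frac1{30}\log n$.
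For~(b), fix an unsatisfiable formula and let~$D$ grow.
For~(c), take $D=1$.
Then $s(\cC)\leq k=O(M)$ and $n=O(M^3)$, so an algorithm as in~(c) would decide satisfiability in time $2^{o(M)}$.
By the sparsification lemma~\cite{IPZ01}, this contradicts the Exponential Time Hypothesis.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T-coNP}]
By Proposition~\ref{P-Dom}, non-minimality is certified by a base with a strictly smaller profile.
So the problem is in coNP.

Let~$\Phi$ be a formula as above, with variables $v_1,\ldots,v_N$ and at least one clause.
Arrange the following blocks on a circle, with one further point between any two consecutive blocks:
a block $Z=\{z_0,\ldots,z_N\}$; a block~$Y$ with one point for each clause; and, for each literal that occurs, a block with one point $p(o)$ for each of its occurrences~$o$.
The units are as follows.
\begin{itemize}
\item A {\sl root unit\/} has the marked option~$Y$ and the option~$Z$.
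\item The unit of the variable~$v_i$ has the marked option $\{z_i\}$.
Its other options are the blocks of the literals $v_i$ and~$\neg v_i$, where these exist.
\item The unit of an occurrence~$o$ has the marked option $\{p(o)\}$.
Its other option is the point of its clause.
\end{itemize}
Let~$K_0$ be the base formed by the marked options, so that $h_j(K_0)=\rho_j$.
We claim that $T_{K_0}$ is minimal if and only if~$\Phi$ is not satisfiable.

Given a satisfying assignment, let the root pick~$Z$ and let each variable unit pick the block of its true literal, if there is one.
In each clause, let the unit of one true occurrence pick the point of the clause.
All other units pick their marked options.
Then $\cov\geq\rho$ everywhere and $\cov(z_0)>\rho(z_0)$.
By Lemma~\ref{L-Code}, the corresponding trellis is strictly smaller than~$T_{K_0}$.

Conversely, let $K\neq K_0$ be a base with $s_j(K)\leq s_j(K_0)$ for all~$j$.
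By Lemma~\ref{L-Code}(a), its partial choice covers $z_1,\ldots,z_N$, all points $p(o)$, and all of~$Y$.
Suppose that the root does not pick~$Z$.
Then every variable unit has to pick its marked option, hence so does every occurrence unit, and hence so does the root.
This contradicts $K\neq K_0$.
So the root picks~$Z$, and the point of each clause is covered by the unit of one of its occurrences~$o$.
The point $p(o)$ must then be covered by a variable unit picking the block of that literal.
The literals picked by the variable units are consistent and satisfy~$\Phi$.
\end{proof}

We conclude with some remarks on the scope of these results.
Since $s_j(K)\leq e_j(K)\leq s_j(K)+1$, the logarithmic upper and lower bounds on the approximation error hold for the maximum edge dimension as well.
We have not tried to optimize the constants, and the exponent in Theorem~\ref{T-Exact} is too large for the algorithm to be practical as it stands.
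Our optimality statements concern linear trellises; nonlinear ones need not obey the lower bounds.
Finally, Theorem~\ref{T-Hard}(b) shows that the logarithmic term in Theorem~\ref{T-MinMax} is necessary, but it does not show this for Theorem~\ref{T-Wolf}.
We do not know whether $s(\cC)\leq k(n-k)/n+O(1)$ holds for all codes.

\end{document}
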